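# Reflexive worlds as limits: a short completeness proof for $\mathsf{TJK}^{d+}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Middleton proved that $\mathsf{TJK}^{d+}$ is the logic of the reflexive worlds of transitive constant-domain Kripke models, and that it is equivalent to a natural deduction calculus with restricted conditional proof. We give a short proof of both results, for arbitrary premise sets and languages of any cardinality. The reflexive counterexample is obtained as the limit of a chain of worlds that need not be reflexive. This replaces the proof-theoretic reduction on which the original argument rests.

## 1. Introduction

### Previous results

The logic $\mathsf{TJK}^{d+}$ is of interest because the naive theory of truth is $\omega$-consistent in it; see Bacon [1] and Field, Lederman and Øgaard [2]. Its Kripke models are those of constant-domain intuitionistic logic, except that accessibility need not be reflexive.

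In the propositional case, Visser [10] axiomatized the logic of all worlds of such models, and Restall [9] that of the reflexive worlds. For the first-order logic of all worlds, Ishigaki and Kikuchi [5] proved completeness using tree sequents, and Middleton [6] built a canonical model.

Middleton [7] then proved that first-order consequence at reflexive worlds is exactly $\mathsf{TJK}^{d+}$, and gave an equivalent natural deduction calculus. His is the only proof of the full theorem that I know of. It builds the reflexive world syntactically, as a prime theory closed under modus ponens. Besides soundness, compactness and the canonical model, it uses:

- a hierarchy of auxiliary calculi and a reduction theorem eliminating modus ponens, proved by a double induction with seven inductive cases (Lemmas 3–6 and Theorem 3 of [7]);
- the admissibility of unrestricted $\vee$- and $\exists$-elimination (Theorems 4 and 5);
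- a translation of natural deductions into axiomatic ones (Lemmas 7 and 8);
- a second prime extension lemma, for the reflexive world (Lemma 12).

### What is new

The theorem below is Middleton's. The contribution is a proof that needs none of these four ingredients.

Write $\Box\varphi$ for $\top\to\varphi$. If $\varphi$ is not derivable from $\Gamma$, then no conditional $\bigwedge\Delta\to\Box^n\varphi$ with finite $\Delta\subseteq\Gamma$ is provable. The ordinary canonical model therefore gives arbitrarily long finite chains of worlds along which $\Delta$ holds and $\varphi$ fails. On a finite chain, existential witnesses can be chosen independently of the world. Compactness gives an infinite chain with the same property. *The sentences true throughout such a chain are exactly those true at a new reflexive world.*

This argument, given in §4, is the new part. Sections 3 and 5 contain the parts of [7] that we retain, the canonical model and soundness, with full proofs. The only outside result used is classical compactness: a set of two-sorted first-order sentences has a model if each of its finite subsets has one.

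The conditionals $\bigwedge\Delta\to\Box^n\varphi$ occur in [7, §4.2] as an output of the reduction theorem, in an argument credited to Bacon. The idea that a long descending chain behaves like a reflexive world appears in Visser's tail models [11] and in the model of naive truth in [7, Appendix], which follows [2]. Here that idea is used to prove completeness.

## 2. The theorem

Fix a first-order language of any cardinality with operators $\top,\bot,\wedge,\vee,\to,\forall,\exists$. As in [7], add constants $a_0,a_1,\dots$ for use in derivations, and treat identity, if present, as non-logical. Derivations contain only sentences. The letter $t$ ranges over closed terms, and $\bigwedge\emptyset=\top$.

### Semantics

A *model* consists of a nonempty set of worlds with a transitive relation $\prec$, one nonempty domain, and an interpretation. We read $w\prec u$ as "$w$ sees $u$". Constants and function symbols are interpreted independently of the world. A relation symbol $R$ has an extension $R_w$ at each world, with $R_w\subseteq R_u$ whenever $w\prec u$.

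Forcing is defined for sentences with parameters from the domain. Atoms and $\top,\bot,\wedge,\vee,\forall,\exists$ are evaluated classically at each world, and
$$w\Vdash\alpha\to\beta\quad\text{iff}\quad\text{every $u$ with $w\prec u$ that forces $\alpha$ also forces $\beta$.}$$
Induction on $\alpha$, using transitivity for $\to$, gives **persistence**: if $w\Vdash\alpha$ and $w\prec u$, then $u\Vdash\alpha$.

A world $r$ is *reflexive* if $r\prec r$. Write $\Gamma\models\varphi$ if, in every model, every reflexive world forcing $\Gamma$ forces $\varphi$.

### Calculi

We use the closed instances of the following schemes.

**(A1)** Bounds:
$$\alpha\to\alpha,\qquad \alpha\to\top,\qquad \bot\to\alpha,\qquad \forall x\psi\to\psi(t),\qquad \psi(t)\to\exists x\psi,$$
$$\alpha\wedge\beta\to\alpha,\qquad \alpha\wedge\beta\to\beta,\qquad \alpha\to\alpha\vee\beta,\qquad \beta\to\alpha\vee\beta.$$

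**(A2)** Distribution:
$$\alpha\wedge(\beta\vee\gamma)\to(\alpha\wedge\beta)\vee(\alpha\wedge\gamma),$$
$$\alpha\wedge\exists x\psi\to\exists x(\alpha\wedge\psi),\qquad \forall x(\alpha\vee\psi)\to\alpha\vee\forall x\psi.$$

**(A3)** Combining conditionals:
$$(\alpha\to\beta)\wedge(\beta\to\gamma)\to(\alpha\to\gamma),$$
$$(\alpha\to\beta)\wedge(\alpha\to\gamma)\to(\alpha\to\beta\wedge\gamma),\qquad (\alpha\to\gamma)\wedge(\beta\to\gamma)\to(\alpha\vee\beta\to\gamma),$$
$$\forall x(\alpha\to\psi)\to(\alpha\to\forall x\psi),\qquad \forall x(\psi\to\alpha)\to(\exists x\psi\to\alpha).$$

**(A4)** Weakening: $\alpha\to(\beta\to\alpha)$.

The *base rules* are:

- $\top$-introduction and $\bot$-elimination;
- the usual introduction and elimination rules for $\wedge,\vee,\forall,\exists$, with the $a_i$ as eigenconstants under the usual freshness conditions;
- the rule CD, from $\forall x(\alpha\vee\psi)$ to $\alpha\vee\forall x\psi$;
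- modus ponens (MP).

The three calculi of [7] are as follows.

**$\mathsf{TJK}^{d+}$** has the base rules, (A1)–(A4), the suffixing and prefixing axioms
$$(\alpha\to\beta)\to((\beta\to\gamma)\to(\alpha\to\gamma)),\qquad(\alpha\to\beta)\to((\gamma\to\alpha)\to(\gamma\to\beta)),$$
and the affixing rule, from $\alpha\to\beta$ and $\gamma\to\delta$ to $(\beta\to\gamma)\to(\alpha\to\delta)$.

**$\mathsf{TJK}^{+}$** is $\mathsf{TJK}^{d+}$ without $\exists$-elimination.

**$\mathsf N$**, called $\mathcal N\mathsf{BQL}^r_{\mathsf{CD}}$ in [7], has the base rules, $\to$-introduction (possibly vacuous), and five *internal rules*. These infer the consequent of a scheme in (A3) from its antecedent, a conjunctive antecedent being split into two premises. An occurrence of an open assumption is *unsafe* if it lies in the subderivation of the conditional premise of an application of MP. No rule of $\mathsf N$ may discharge an occurrence that is already unsafe.

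Finally, write $\vdash\alpha$ if $\alpha$ is obtainable from (A1)–(A4), without assumptions, by just three rules: MP, $\wedge$-introduction, and generalization (from $\psi(a_i)$ to $\forall x\psi$, where $a_i$ does not occur in $\psi$). We then call $\alpha$ *provable*.

**Theorem.** *For every set of sentences $\Gamma$ and every sentence $\varphi$, the following are equivalent.*

1. $\Gamma\models\varphi$.
2. $\vdash\bigwedge\Delta\to\Box^n\varphi$ *for some finite $\Delta\subseteq\Gamma$ and some $n\ge0$.*
3. *$\varphi$ is derivable from $\Gamma$ in $\mathsf{TJK}^{+}$.*
4. *$\varphi$ is derivable from $\Gamma$ in $\mathsf{TJK}^{d+}$.*
5. *$\varphi$ is derivable from $\Gamma$ in $\mathsf N$.*

Sections 3 and 4 prove $(1)\Rightarrow(2)$. Section 5 checks $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ and $(2)\Rightarrow(5)\Rightarrow(1)$.

## 3. Refuting one conditional

This section is the standard constant-domain construction (see [3, 4, 8]), in the form adapted to these models in [6] and [7, §5.1]. Reflexivity plays no part in it.

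A *theory* is a set $T$ of sentences such that:

- $\top\in T$, and $T$ is closed under conjunction;
- if $\alpha\in T$ and $\vdash\alpha\to\beta$, then $\beta\in T$;
- if $\psi(t)\in T$ for all $t$, then $\forall x\psi\in T$.

The provable sentences form a theory. Indeed, $\top$ follows from $\top\to\top$ and $(\top\to\top)\to\top$, and the closure conditions follow from the three rules. Every theory contains every provable sentence $\alpha$, since (A4) gives $\vdash\top\to\alpha$.

A theory is *prime* if it omits $\bot$, contains a disjunct of each disjunction in it, and contains an instance of each existential sentence in it. Write $T\prec U$ if $\beta\in U$ whenever $(\alpha\to\beta)\in T$ and $\alpha\in U$.

**Lemma 1.** *Let the language be countable. If $T$ is a theory and $(\alpha\to\beta)\notin T$, there is a prime theory $U$ with $T\prec U$, $\alpha\in U$ and $\beta\notin U$.*

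*Proof.* Write $\sigma\le\delta$ for $(\sigma\to\delta)\in T$. By (A1) and (A3), this is a preorder with top $\top$, bottom $\bot$, meet $\wedge$ and join $\vee$. It has three further properties:

- (a) If $\sigma\wedge\chi\le\delta$ and $\sigma\le\delta\vee\chi$, then $\sigma\le\delta$.
- (b) If $\sigma\wedge\psi(t)\le\delta$ for all $t$, then $\sigma\wedge\exists x\psi\le\delta$.
- (c) If $\sigma\le\delta\vee\psi(t)$ for all $t$, then $\sigma\le\delta\vee\forall x\psi$.

For (a), (A2) gives $\sigma\le\sigma\wedge(\delta\vee\chi)\le(\sigma\wedge\delta)\vee(\sigma\wedge\chi)\le\delta$. In (b), $T$ contains $\forall x(\sigma\wedge\psi\to\delta)$, so (A2) and (A3) give $\sigma\wedge\exists x\psi\le\exists x(\sigma\wedge\psi)\le\delta$. In (c), $T$ contains $\forall x(\sigma\to\delta\vee\psi)$, so likewise $\sigma\le\forall x(\delta\vee\psi)\le\delta\vee\forall x\psi$.

Enumerate the sentences as $\chi_0,\chi_1,\dots$. Starting from $(\sigma_0,\delta_0)=(\alpha,\beta)$, define pairs with $\sigma_n\not\le\delta_n$ as follows.

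- *Left step.* If $\sigma_n\wedge\chi_n\not\le\delta_n$, the next pair is $(\sigma_n\wedge\chi_n',\ \delta_n)$. Here $\chi_n'=\chi_n$ unless $\chi_n$ is existential. In that case use (b) to choose an instance $\chi_n'$ with $\sigma_n\wedge\chi_n'\not\le\delta_n$.
- *Right step.* Otherwise $\sigma_n\not\le\delta_n\vee\chi_n$ by (a), and the next pair is $(\sigma_n,\ \delta_n\vee\chi_n')$. Here $\chi_n'=\chi_n$ unless $\chi_n$ is universal. In that case use (c) to choose an instance $\chi_n'$ with $\sigma_n\not\le\delta_n\vee\chi_n'$.

Put
$$U=\{\chi:\sigma_n\le\chi\text{ for some }n\},\qquad J=\{\chi:\chi\le\delta_n\text{ for some }n\}.$$
The $\sigma_n$ decrease and the $\delta_n$ increase, so $U$ and $J$ are disjoint. A left step puts $\chi_n$ and $\chi_n'$ in $U$, and a right step puts both in $J$. Hence $J$ is the complement of $U$, each existential sentence in $U$ has an instance in $U$, and each universal sentence in $J$ has an instance in $J$.

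The set $U$ contains $\top$ and $\alpha$, is closed under conjunction, and is upward closed under $\le$, hence under provable implication. The set $J$ contains $\bot$ and $\beta$ and is closed under disjunction. So $U$ is a prime theory, and its upward closure says that $T\prec U$. ∎

**Lemma 2.** *In any language, if $\nvdash\alpha\to\beta$, then some world of some model forces $\alpha$ and not $\beta$.*

*Proof.* We may keep only the $a_i$ and the symbols of $\alpha$ and $\beta$. The conditional remains unprovable, and any model for this countable language expands to the original one. Lemma 1, applied to the theory of provable sentences, gives a prime theory containing $\alpha$ and omitting $\beta$.

Take the prime theories as worlds, related by $\prec$. The domain is the set of closed terms, each denoting itself. An atom holds at $T$ iff it belongs to $T$.

If $T\prec U$ then $T\subseteq U$, because $\chi\in T$ gives $(\top\to\chi)\in T$ by (A4), and $\top\in U$. So atoms persist. Also $\prec$ is transitive: if $T\prec U\prec V$, every conditional in $T$ lies in $U$, so $T\prec V$. Thus we have a model.

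It remains to show that $T\Vdash\chi$ iff $\chi\in T$, by induction on the number of logical operators in $\chi$. By (A1) and the definition of a prime theory, membership in $T$ obeys the classical clauses for $\top,\bot,\wedge,\vee,\forall,\exists$. A conditional in $T$ is forced at $T$ by the definition of $\prec$. A conditional outside $T$ fails at $T$ by Lemma 1. ∎

## 4. Reflexive worlds as limits

A *chain* is a finite or infinite sequence of worlds $w_0,w_1,\dots$, not necessarily distinct, with $w_{k+1}\prec w_k$. By persistence, whatever holds at $w_k$ holds at every $w_j$ with $j\le k$. Say that a sentence with parameters holds *throughout* if every $w_k$ forces it.

**Lemma 3 (limit lemma).** *Suppose that an infinite chain satisfies the following condition for sentences with parameters:*

> (W) *If $\exists x\psi$ holds throughout, then $\psi(b)$ holds throughout for some element $b$.*

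*Then the model can be extended by a reflexive world $r$ that forces exactly the sentences holding throughout.*

*Proof.* Add a new world $r$ that sees itself and every world seen by some $w_k$. Put $R_r=\bigcap_k R_{w_k}$ for each relation symbol $R$. This is a model: if $r\prec u$ and $u\neq r$, then $w_k\prec u$ for some $k$, so $R_r\subseteq R_u$ and $r$ sees every world that $u$ sees. No old world sees $r$, so forcing at old worlds is unchanged.

Since $w_{k+1}\prec w_k$, the world $r$ sees every $w_k$. By persistence, whatever $r$ forces holds throughout.

Conversely, we show by induction that $r$ forces each sentence holding throughout. Atoms, $\top$, $\bot$, $\wedge$ and $\forall$ are immediate, and (W) gives the case of $\exists$.

Suppose $\alpha\vee\beta$ holds throughout. If $\alpha$ failed at $w_j$ and $\beta$ at $w_k$, both would fail at $w_{\max(j,k)}$. So one disjunct holds throughout, and $r$ forces it.

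Suppose $\alpha\to\beta$ holds throughout, $r\prec u$, and $u\Vdash\alpha$. If $u\ne r$, some $w_k$ sees $u$, so $u\Vdash\beta$. If $u=r$, every $w_k$ forces $\alpha$. Since $w_{k+1}$ forces $\alpha\to\beta$ and sees $w_k$, every $w_k$ forces $\beta$. By induction, $r\Vdash\beta$. ∎

Condition (W) is a real restriction. Over the domain $\mathbb N$, if $P(m)$ holds at $w_k$ just when $m\ge k$, then $\exists xP(x)$ holds throughout but no instance does. We secure (W) by choosing witnesses while the chain is still finite.

**Proof of $(1)\Rightarrow(2)$.** Suppose (2) fails.

Regard a Kripke model as a classical structure with two sorts, worlds and individuals, in which each relation symbol has an extra world argument. For each formula $\psi(\bar y)$, the forcing clauses express $w\Vdash\psi(\bar y)$ as a classical first-order formula in $w,\bar y$.

To this classical language add world constants $c_0,c_1,\dots$. Also add a function symbol $f_\psi$ on individuals for each formula $\exists x\psi(x,\bar y)$ of the original language. Let $\Theta$ consist of the sentences expressing transitivity and persistence of atoms, together with
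$$c_{k+1}\prec c_k,\qquad c_k\Vdash\gamma,\qquad c_0\nVdash\varphi,$$
$$\forall\bar y\,\big[\,c_k\Vdash\exists x\psi(x,\bar y)\ \Longrightarrow\ c_k\Vdash\psi(f_\psi(\bar y),\bar y)\,\big],\tag{$*$}$$
for all $k$, all $\gamma\in\Gamma$ and all such $\psi$. Note that $f_\psi$ does not depend on $k$.

A finite part of $\Theta$ involves only $c_0,\dots,c_n$ and premises from a finite $\Delta\subseteq\Gamma$. Since (2) fails, Lemma 2 gives a world $w_n$ that forces $\Delta$ but not $\Box^n\varphi$. A world at which $\Box\chi$ fails sees one at which $\chi$ fails. So there is a chain
$$w_n\prec w_{n-1}\prec\dots\prec w_0\qquad\text{with }w_0\nVdash\varphi .$$
All its worlds force $\Delta$, by persistence. Interpret $c_k$ as $w_k$ for $k\le n$.

To define $f_\psi(\bar b)$, take the largest $k\le n$ with $w_k\Vdash\exists x\psi(x,\bar b)$ and choose a witness there. If there is no such $k$, choose any element. By persistence, the chosen witness works at every world of the chain that has one. So $(*)$ holds for $c_0,\dots,c_n$, and the finite part is satisfied.

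By compactness, $\Theta$ has a model. In it the $c_k$ form an infinite chain, which satisfies (W) by $(*)$. Every member of $\Gamma$ holds throughout, and $\varphi$ does not. Lemma 3, applied in the original language, gives a reflexive world forcing $\Gamma$ but not $\varphi$. So (1) fails. ∎

## 5. The remaining implications

**$(2)\Rightarrow(3)$ and $(2)\Rightarrow(5)$.** The three rules defining $\vdash$ are base rules, and (A1)–(A4) are axioms of $\mathsf{TJK}^+$.

These axioms are also derivable in $\mathsf N$. In each, the consequent follows from the antecedent without MP:

- for (A1), by at most one base rule;
- for (A2), by the usual arguments with $\vee$-elimination and $\exists$-elimination, and by CD;
- for (A3), by $\wedge$-elimination and the internal rules;
- for (A4), by vacuous $\to$-introduction.

No occurrence in these derivations is unsafe, so $\to$-introduction yields the axiom.

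Given (2), both calculi therefore derive $\bigwedge\Delta\to\Box^n\varphi$ without assumptions. Derive $\bigwedge\Delta$ from $\Gamma$ and apply MP. Then apply MP $n$ more times, with minor premise $\top$, to obtain $\varphi$.

**$(3)\Rightarrow(4)$.** Every $\mathsf{TJK}^+$-derivation is a $\mathsf{TJK}^{d+}$-derivation.

**$(4)\Rightarrow(1)$.** For each axiom, any world forcing the antecedent forces the consequent, so the axiom holds at every world. For (A1)–(A3) this is read off the forcing clauses, and for (A4) it is persistence. For suffixing and prefixing, combine persistence with the fact that a world forcing $\alpha\to\beta$ and $\beta\to\gamma$ forces $\alpha\to\gamma$. The same two facts show that affixing preserves truth at every world.

At a reflexive world, MP preserves truth. The other base rules are sound there by their classical proofs, since they concern only operators evaluated classically at that world.

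**$(5)\Rightarrow(1)$.** We use the invariant of [7, Lemma 9]:

> Let $r\prec r$ and $r\prec u$. If all open assumptions of an $\mathsf N$-derivation hold at $u$, and those occurring unsafely hold at $r$, then its conclusion holds at $u$.

Taking $u=r$ gives (1). We prove the invariant by induction on the derivation, for all models and all $r,u$ at once. A lone assumption is trivial.

- *MP, from $\alpha$ and $\alpha\to\beta$.* All open assumptions in the subderivation of $\alpha\to\beta$ are unsafe in the whole derivation, so they hold at $r$. The induction hypothesis for $(r,r)$ gives $r\Vdash\alpha\to\beta$. Applied to the other subderivation and $(r,u)$, it gives $u\Vdash\alpha$. Hence $u\Vdash\beta$.
- *Introduction of $\alpha\to\beta$.* Let $u\prec v$ and $v\Vdash\alpha$. Then $r\prec v$, and the undischarged assumptions persist to $v$. The discharged occurrences of $\alpha$ are not unsafe, so they need only hold at $v$. The induction hypothesis for $(r,v)$ gives $v\Vdash\beta$.
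- *Elimination of $\vee$ or $\exists$, and introduction of $\forall$.* Use the classical argument at $u$. Discharged occurrences are not unsafe, so they need only hold at $u$. By freshness, reinterpreting an eigenconstant affects neither the conclusion nor the other open assumptions of the relevant subderivation, at either $r$ or $u$.
- *All other rules* preserve truth at every world, by the forcing clauses.

This completes the proof of the theorem. ∎
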